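\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{dfn}{Definition}
\newtheorem{mlem}[dfn]{Main Lemma}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem*{rrt}{Radius Rigidity Theorem}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rad}{rad}
\newcommand{\eps}{\varepsilon}
\title{A Short Proof of the Radius Rigidity Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Wilhelm proved that a closed, simply connected manifold with sectional
curvature $\geq 1$ and radius $\geq\frac{\pi}{2}$ is a topological sphere
or a compact rank one symmetric space. We give a short proof that treats all
the projective spaces at once and does not use the classification of
Riemannian submersions of spheres. The same proof covers the weaker
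hypothesis that the diameter is $\geq\frac{\pi}{2}$.
\end{abstract}

By the theorems of Berger and Klingenberg ([Ber], [K]), a closed, simply
connected manifold with $1\leq\sec\leq4$ is either a topological sphere or a
compact rank one symmetric space. Grove and Shiohama traded the upper
curvature bound for a lower bound on size: if $\sec M\geq1$ and
$\diam M>\frac{\pi}{2}$, then $M$ is homeomorphic to a sphere ([GS]).
Gromoll and Grove then settled the borderline case $\diam M=\frac{\pi}{2}$,
except for manifolds with the cohomology ring of the Cayley plane
([GG1], [GG2]). Wilhelm removed the exception under a hypothesis on the
following invariant ([Wh]).

\begin{dfn}[Radius]
For a compact Riemannian manifold $M$, set
$\rad M=\min_{x}\max_{y}\dist(x,y)$.
\end{dfn}

\begin{rrt}
Suppose that $M$ is a complete, simply connected Riemannian manifold of
dimension $n\geq2$, with $\sec M\geq1$ and $\rad M\geq\frac{\pi}{2}$.
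If $M$ is not homeomorphic to $S^n$, then it is isometric to a compact rank
one symmetric space.
\end{rrt}

The known proofs start from a construction in [GG1]. It produces totally
geodesic submanifolds $A,B\subset M$ at distance $\frac{\pi}{2}$, and a
Riemannian submersion onto $A$ from each unit normal sphere of $B$. The
difficulty is to show that the fibers are great spheres. Topological
arguments limit their dimension to $1$, $3$ or $7$, and the classification
in [GG2] handles the first two cases. For the third, Wilhelm analyzed
configurations of Cayley lines. Ranjan shortened that step by showing that
one great sphere fiber is enough ([Rj2], [Rj3]). Wilking completed the
classification, and with it the diameter theorem, by Morse theory on loop
spaces ([Wk]). A preprint of Cao and Tang approaches the same fibers through
Hessian comparison and focal radius estimates, and then concludes by [GG1]
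and [Rj1] ([CT]). The proofs of the Blaschke conjecture for $\sec\geq1$
([SSW]) and in general ([OA]) apply only once the injectivity radius is
known to be $\frac{\pi}{2}$.

Our proof rests on the observation that a fiber is a set of segments from $A$
to $B$. It therefore lies in {\em two} round spheres, one at each end of the
segments. We show that where the ratio of the two induced metrics is extremal,
the two spheres share a great circle. Since great circles have length
$2\pi$, the ratio is $1$. Here is the precise statement.

\begin{mlem}\label{main}
Let $E_A\to A$ and $E_B\to B$ be Euclidean vector bundles over closed,
connected manifolds, with unit spheres $S_p$ $(p\in A)$ and $S_q$
$(q\in B)$. Let $A$ be Riemannian, $\dim A>0$, and let $E_A$ have a metric
connection. Given a diffeomorphism $\tau:SE_A\to SE_B$ of the unit sphere
bundles, let $\Pi_q:S_q\to A$ send $v$ to the foot point of $\tau^{-1}(v)$.
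Assume that
\begin{description}
\item[(a)] every $\Pi_q$ is a Riemannian submersion, and
\item[(b)] if $u(s)$ is a parallel unit section of $E_A$ along a curve, then
$\tau(u(s))$ stays in one sphere $S_q$ and is horizontal there.
\end{description}
Then the fibers of every $\Pi_q$ are totally geodesic.
\end{mlem}

This replaces [GG2], the topological restrictions on the fibers, and the
separate study of the Cayley plane. We will not need to recognize the Hopf
fibrations either. Because of hypothesis (b), the lemma does not reprove the
classification of arbitrary Riemannian submersions of spheres.

The normal bundle of a submanifold $A$ is written $NA$, and a segment is a
minimal geodesic. Geodesics have unit speed. Superscripts $h$ and $v$ denote
horizontal and vertical parts.

Section 1 proves the main lemma. Section 2 recalls the construction from
[GG1] and checks (a) and (b). The Radius Rigidity Theorem is proved in
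section 3 and extended to the diameter in section 4. From [GG1] we need only
Proposition \ref{dual}, and the appendix proves it from standard comparison
geometry.

\section{Matching Great Circles}

We keep the notation of Main Lemma \ref{main}. The fiber of $\Pi_q$ over $p$
is $\tau(S_p)\cap S_q$, and we may assume that it has positive dimension.
Call a vector {\em vertical} if it is tangent to one of these fibers.
A vertical vector $V$ has two lengths: its length $|V|$ in $S_q$, and the
length
\[
\|V\|=|d\tau^{-1}V|
\]
measured in $S_p$. We first extend $V$ to a Killing field of $S_p$ whose
length, measured in the spheres $S_q$, is constant.

\begin{lem}\label{killing}
Let $u_0\in S_p$, and let $V$ be vertical at $\tau(u_0)$. There is a
skew-symmetric endomorphism $K$ of $(E_A)_p$ such that $d\tau(Ku_0)=V$ and,
for every $u\in S_p$, the vector $d\tau(Ku)$ is vertical with
$|d\tau(Ku)|=|V|$.
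\end{lem}

\noindent{\em Remark:} The proof uses O'Neill's correspondence between
conjugate points in the base and focal points of a fiber ([O]).
Orthonormal frames of a fiber that come from holonomy appear in [GG2] and
[Rj2], under a nondegeneracy assumption that is not needed here.

\begin{proof}
Fix a geodesic $\gamma:[0,\pi]\to A$ with $\gamma(0)=p$. For $u\in S_p$, let
$S_q$ be the sphere containing $\tau(u)$, and let $\omega_u$ be the
horizontal lift of $\gamma$ to $S_q$ that starts at $\tau(u)$. It is an arc
of a great circle. We regard all tangent vectors of $S_q$ as elements of the
Euclidean space $(E_B)_q$.

Let $0<t<\pi$. For $Z\in T_{\gamma(t)}A$ orthogonal to $\dot\gamma(t)$, let
$Z^u$ be its horizontal lift at $\omega_u(t)$, and let $Y$ be the Jacobi
field along $\gamma$ with $Y(t)=0$ and $Y'(t)=Z$. Let $N_t$ be the space of
those $Z$ for which $Y(0)=0$. This space does not depend on $u$.

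Realize $Y$ by geodesics $\gamma_\eps$ with $\gamma_\eps(t)=\gamma(t)$.
Their horizontal lifts through $\omega_u(t)$ are great circles, so the
variation field of the lifts is $s\mapsto\sin(s-t)Z^u$. It projects to $Y$.
Hence
\begin{equation}\label{conj}
Z\in N_t\quad\Longleftrightarrow\quad Z^u\text{ is vertical at }\omega_u(0).
\end{equation}
By (b), the lifts start at the points $\tau(P_\eps u)$, where $P_\eps$ is
parallel transport in $E_A$ along $\gamma$ to time $t$ and then back along
$\gamma_\eps$ to time $0$. The $P_\eps$ are linear isometries and $P_0$ is
the identity, so $L=\frac{D}{d\eps}P_\eps|_{\eps=0}$ is skew-symmetric.
If $Z\in N_t$, the foot point $\gamma_\eps(0)$ is stationary at $\eps=0$, so
the velocity of $P_\eps u$ there is $Lu\in T_uS_p$. Setting
$K_Z=-L/\sin t$, we get
\begin{equation}\label{KZ}
d\tau(K_Zu)=Z^u\quad\text{for all }Z\in N_t\text{ and all }u\in S_p.
\end{equation}

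Next let $W$ be the shape operator of the fiber at $\omega_u(0)$ in the
direction $\dot\omega_u(0)$. We claim that $\{Z^u\mid Z\in N_t\}$ is the
eigenspace of $W$ for the value $\cot t$. Given $U$ vertical at
$\omega_u(0)$, consider the Jacobi field $J(s)=\sin(t-s)U$ along $\omega_u$.
The horizontal unit vectors form a submanifold of $TS_q$ that is invariant
under the geodesic flow. So whether $(J(s),J'(s))$ is tangent to this
submanifold does not depend on $s$. At $s=0$, where $J$ is tangent to the
fiber, tangency means $J'(0)^v=-WJ(0)$, that is, $WU=(\cot t)U$. At $s=t$,
where $J$ vanishes, it means that $J'(t)=-U$ is horizontal at $\omega_u(t)$.
With (\ref{conj}), this proves the claim.

Since $W$ is symmetric and $\cot:(0,\pi)\to\mathbb R$ is bijective, we can
write $V=\sum_iZ_i^{u_0}$ with $Z_i\in N_{t_i}$ and distinct $t_i$. Put
$K=\sum_iK_{Z_i}$. By (\ref{KZ}), $d\tau(Ku)=\sum_iZ_i^u$ for every $u$. The
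summands are vertical and lie in different eigenspaces, so
$|d\tau(Ku)|^2=\sum_i|Z_i|^2=|V|^2$.
\end{proof}

\begin{proof}[Proof of Main Lemma \ref{main}]
The vertical vectors $V$ with $|V|=1$, taken over all $p$ and $q$, form a
compact set. Let $\lambda>0$ be either the maximum or the minimum of $\|V\|$
on this set. Suppose it is attained by $V$ at $\tau(u_0)$, where
$u_0\in S_p$, and take $K$ from Lemma \ref{killing}.

For every $u\in S_p$ the vector $d\tau(Ku)$ belongs to our compact set, and
$\|d\tau(Ku)\|^2=|Ku|^2=-\langle K^2u,u\rangle$. Thus $u_0$ is an extremum of
this quadratic form on $S_p$, and
\[
K^2u_0=-\lambda^2u_0 .
\]
The orbit $u(s)=e^{sK}u_0$ is therefore a great circle of $S_p$, traversed
with speed $\lambda$. Its image $\sigma(s)=\tau(u(s))$ has vertical velocity
with $|\dot\sigma|=1$. So $\sigma$ is a simple closed curve of length
$2\pi/\lambda$ in a fiber of some $\Pi_q$, and $\dot\sigma(0)=V$.

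We show that $\sigma$ is a geodesic of $S_q$. Let $\eta$ be any smooth loop
in $S_q$ with period $2\pi/\lambda$, and view $w=\tau^{-1}\circ\eta$ as a
section of $E_A$ along $\Pi_q\circ\eta$. By (b), $\|\dot\eta^v\|=|D_sw|$.
Hence
\begin{equation}\label{energy}
\int|\dot\eta|^2=\int|\dot\eta^h|^2
+\int\left(|\dot\eta^v|^2-\lambda^{-2}\|\dot\eta^v\|^2\right)
+\lambda^{-2}\int|D_sw|^2 .
\end{equation}
The first two terms on the right vanish at $\eta=\sigma$. Neither can change
sign, the second by the choice of $\lambda$. So both are stationary at
$\sigma$. The third is stationary as well. Indeed, in a variation of $\sigma$
the derivatives $D_\eps$ and $D_s$ commute at $\eps=0$, because the foot
point of $u(s)$ is constant. Therefore, at $\eps=0$,
\[
\frac12\frac{d}{d\eps}\int|D_sw|^2
=\int\langle D_sD_\eps w,\dot u\rangle
=-\int\langle D_\eps w,\ddot u\rangle
=\lambda^2\int\langle D_\eps w,u\rangle=0,
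\]
since $|w|\equiv1$. By (\ref{energy}), $\sigma$ is a critical point of the
energy. So it is a great circle of $S_q$, its length is $2\pi$, and
$\lambda=1$.

Thus the maximum and the minimum are both $1$, and {\em every} vertical unit
vector is extremal. By what we just proved, each of them is tangent to a
great circle of $S_q$ that lies in its fiber.
\end{proof}

We need two well known consequences of having great sphere fibers. The
reflection in the proof is the one used in [Wh].

\begin{lem}\label{base}
Let $\Pi:S^m(1)\to A$ be a Riemannian submersion with connected, totally
geodesic fibers. Then $A$ is a symmetric space, and its geodesics of length
$\frac{\pi}{2}$ are minimal.
\end{lem}

\begin{proof}
Let $F=\Pi^{-1}(p)$, and let $U\subset\mathbb R^{m+1}$ be its span. The
horizontal space at each $x\in F$ is $U^\perp$. For a unit vector
$X\in T_pA$ with lifts $\tilde X_x\in U^\perp$,
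\[
\Pi^{-1}(\exp_ptX)=\{\cos t\;x+\sin t\;\tilde X_x\mid x\in F\}.
\]
For $0\leq t\leq\frac{\pi}{2}$ this set has distance $t$ from $F$, which
gives the minimality. Reflection in $U$ carries it to
$\Pi^{-1}(\exp_p(-tX))$, for all $t$. So the reflection descends to an
isometry of $A$, the geodesic symmetry at $p$.
\end{proof}

\section{Review of Dual Sets}

A complete manifold with $\sec\geq1$ is compact, and by [GS] it is a
topological sphere if its diameter exceeds $\frac{\pi}{2}$. So for the rest
of the paper we assume that $M$ is simply connected, $\sec M\geq1$,
$\diam M=\frac{\pi}{2}$, and $M$ is not homeomorphic to $S^n$.

\begin{dfn}[Dual Sets]
For $C\subset M$, let $C'$ be the set of points at distance $\frac{\pi}{2}$
from every point of $C$. Nonempty sets $A$ and $B$ form a {\em dual pair} if
$A'=B$ and $B'=A$. Each of them is then called a {\em dual set}.
\end{dfn}

We write $x'$ for $\{x\}'$. Since $C\subset C''$ and $C'''=C'$, the pair
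$(x'',x')$ is dual whenever $x'\neq\emptyset$, and $x\in x''$.

\begin{prop}[Gromoll--Grove]\label{dual}
Every dual pair $(A,B)$ has the following properties.
\begin{description}
\item[(i)] $A$ contains each geodesic of length $<\pi$ whose ends are in $A$.
\item[(ii)] $A$ is a compact, connected, totally geodesic submanifold without
boundary, possibly a point.
\item[(iii)] $\exp(\frac{\pi}{2}u)\in B$ for every unit vector $u\in NA$.
\item[(iv)] $A$ is simply connected.
\end{description}
\end{prop}

The statement is symmetric, since $(B,A)$ is also a dual pair. The two sets
cannot both be points. Otherwise (iii) would exhibit $M$ as a closed ball
with its boundary collapsed, which is a sphere.

For a unit vector $u\in NA$, the geodesic $c_u(t)=\exp(tu)$,
$0\leq t\leq\frac{\pi}{2}$, is a shortest path from $A$ to $B$, so it meets
$B$ orthogonally. Hence
\[
\tau(u)=-\dot c_u(\tfrac{\pi}{2})
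\]
is a smooth map between the unit normal bundles of $A$ and $B$. It is a
diffeomorphism, whose inverse is the same map for $(B,A)$. The next lemma is
also essentially in [GG1]. Its proof uses only (ii) and (iii).

\begin{lem}\label{parallel}
Let $(A,B)$ be a dual pair with $\dim A>0$.
\begin{description}
\item[(i)] $R(u,X)X=u$ for unit vectors $u\in N_pA$ and $X\in T_pA$.
\item[(ii)] The map $\tau$ satisfies hypotheses (a) and (b) of Main Lemma
\ref{main}, with $E_A=NA$ and $E_B=NB$.
\end{description}
\end{lem}

\begin{proof}
Let $P$ be the parallel field along $c=c_u$ with $P(0)=X$. Take a variation
of $c$ with variation field $\cos t\,P$, whose initial point moves along a
geodesic of $A$ and whose end point is fixed. All its curves have length
$\geq\frac{\pi}{2}$, so
\[
0\leq\int_0^{\pi/2}\left(\sin^2t-\sec(P,\dot c)\cos^2t\right)dt
\leq\int_0^{\pi/2}\left(\sin^2t-\cos^2t\right)dt=0 .
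\]
Thus $\sec(P,\dot c)\equiv1$. As $1$ is a lower bound for the curvature, it
follows that $R(P,\dot c)\dot c=P$ and $R(\dot c,P)P=\dot c$. The second
identity gives (i). The first shows that $\cos t\,P$ is a Jacobi field.

Now let $u(s)$ be a parallel unit normal field along a curve $\alpha$ in $A$.
The variation field of $c_{u(s)}$ has initial value $\dot\alpha$ and initial
derivative $0$. So it is $\cos t\,P$, where $P$ is parallel with
$P(0)=\dot\alpha$. It vanishes at $t=\frac{\pi}{2}$, so the end point $q$ of
$c_{u(s)}$ is constant. Hence $\tau(u(s))$ is a lift of $\alpha$ to $S_q$.
Its velocity is $P(\frac{\pi}{2})$, which has length $|\dot\alpha|$. In
particular $\Pi_q$ is a submersion.

It remains to see that $P(\frac{\pi}{2})$ is horizontal. Every vertical
vector has the form $J'(\frac{\pi}{2})$, where $J$ is a Jacobi field along
$c_{u(s)}$ that vanishes at both ends. The function $f=\langle J,P\rangle$
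satisfies $f''+f=0$ and $f(0)=f(\frac{\pi}{2})=0$. So $f\equiv0$, and
$\langle J'(\frac{\pi}{2}),P(\frac{\pi}{2})\rangle=0$.
\end{proof}

\begin{cor}\label{symmetric}
A dual set $A$ of positive dimension is a symmetric space, and each point of
$A$ has distance $\frac{\pi}{2}$ in $M$ from some other point of $A$.
\end{cor}

\begin{proof}
The fibers of $\Pi_q:S_q\to A$ are totally geodesic by the main lemma, and
connected because $A$ is simply connected. Apply Lemma \ref{base}. By
Proposition \ref{dual}(i), distances in $A$ agree with those in $M$.
\end{proof}

\section{Placing Geodesics in Dual Sets}

We now add the hypothesis $\rad M\geq\frac{\pi}{2}$, which says that
$x'\neq\emptyset$ for every $x\in M$.

\begin{lem}\label{place}
Every geodesic $c$ of $M$ lies in a dual set.
\end{lem}

\begin{proof}
Let $x=c(0)$ and consider the dual pair $(x'',x')$. If $x''$ had positive
dimension, Corollary \ref{symmetric} would give a point of $x''$ that lies in
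$x'$. But $x'$ and $x''$ are disjoint. So $x''=\{x\}$, and therefore
$\dim x'>0$.

By Proposition \ref{dual}(iii), $y=c(\frac{\pi}{2})$ lies in $x'$. By
Corollary \ref{symmetric}, some $z\in x'$ has $\dist(y,z)=\frac{\pi}{2}$.
Then $x$ and $y$ both lie in the dual set $z'$. By Proposition
\ref{dual}(i) and (ii), so does all of $c$.
\end{proof}

\begin{proof}[Proof of the Radius Rigidity Theorem]
Let $c$ be any geodesic, and let $A$ be a dual set containing it. Since $A$
is totally geodesic, the splitting $TA\oplus NA$ is parallel along $c$ and
invariant under the operator $R(\cdot,\dot c)\dot c$. On $TA$ this operator
is parallel, because $A$ is symmetric. On $NA$ it is the identity, by Lemma
\ref{parallel}(i).

So in a parallel frame along any geodesic, the Jacobi equation has constant
coefficients. Consequently $|J(-t)|=|J(t)|$ for every Jacobi field with
$J(0)=0$, which says that the geodesic symmetries of $M$ are local
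isometries. Being complete and simply connected, $M$ is a symmetric space.
It is compact and positively curved, so it has rank one.
\end{proof}

\section{The Diameter Case}

The radius hypothesis was not used before section 3. A few more lines
therefore give the theorem of Gromoll, Grove and Wilking.

\begin{thm}
The Radius Rigidity Theorem remains true if $\rad M\geq\frac{\pi}{2}$ is
replaced by $\diam M\geq\frac{\pi}{2}$.
\end{thm}

\begin{proof}
We may make the assumptions of section 2. Choose a dual pair $(A,B)$ with
$\dim A>0$, and let $x\in M$. By Proposition \ref{dual}(iii), a shortest path
from $A$ to $x$ extends to a segment from some $p\in A$ to some $q\in B$.
Corollary \ref{symmetric} gives $z\in A$ with $\dist(p,z)=\frac{\pi}{2}$.
Then $p,q\in z'$, so $x\in z'$ by Proposition \ref{dual}(i). Hence
$\rad M=\frac{\pi}{2}$.
\end{proof}

\section*{Appendix}

For completeness we prove Proposition \ref{dual}. The result and the method
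are those of [GG1].

We use Toponogov's theorem ([CE]) in the following form. If a segment of
length $a$ and a geodesic of length $b\leq\pi$ leave a point at angle
$\theta$, then the distance $d$ between their other ends satisfies
\begin{equation}\label{top}
\cos d\geq\cos a\cos b+\sin a\sin b\cos\theta .
\end{equation}
If both are segments, $0<\theta<\pi$, and equality holds, then they span a
totally geodesic triangle of curvature $1$. From [CG, \S1] we use that a
compact, connected, locally convex set is a topological manifold with smooth,
totally geodesic interior. At a boundary point its tangent cone lies in a
half space of the cone's span. The distance to its boundary is concave and,
in positive curvature, has a unique maximum point.

\medskip\noindent{\em Proof of (i):}
Let $\gamma:[0,l]\to M$, $l<\pi$, be a geodesic with ends in $A$. Let
$q\in B$, $0<t<l$ and $a=\dist(\gamma(t),q)$. Apply (\ref{top}) at
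$\gamma(t)$ to $\gamma|_{[0,t]}$ and to $\gamma|_{[t,l]}$, using the same
segment to $q$. Multiplying by $\sin(l-t)$ and $\sin t$ and adding gives
$0\geq\cos a\sin l$. So $a=\frac{\pi}{2}$, and $\gamma(t)\in B'=A$.

\medskip\noindent{\em Proof of (ii) and (iii):}
By (\ref{top}), if $p\in A$ and $q\in B$ are both at distance less than
$\frac{\pi}{2}$ from $x$, then any segments from $x$ to $p$ and to $q$ form
an obtuse angle. Taking nearest points, we see that $\dist(\cdot,B)$ has no
critical points outside $A\cup B$. The isotopy lemma of [GS] gives:
\begin{quote}
$(*)$ Any compact subset of $M\setminus A$ can be moved into any neighborhood
of $B$ by an isotopy of $M$ that fixes $A\cup B$.
\end{quote}

Suppose first that each of $A$ and $B$ is a point or has nonempty boundary.
We claim that $A$ lies in an open cell. This is clear for a point. Otherwise
let $p\in A$ be farthest from $\partial A$. For $x\in A\setminus\{p\}$, all
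segments from $x$ to $p$ enter the interior of the convex set
$\{y\in A\mid\dist(y,\partial A)\geq\dist(x,\partial A)\}$, which has $x$ on
its boundary. So $x$ is not critical for $\dist(p,\cdot)$. Points farthest
from $p$ are critical, so $A$ lies in the open ball $U$ of radius
$\frac{\pi}{2}$ about $p$. By the obtuse angles above, no point of
$U\setminus A$ is critical either. Hence $U$ is an open cell. In the same way
$B$ lies in an open cell. Applying $(*)$ to $M\setminus U$, we see that $M$
is a union of two open cells. By the generalized Schoenflies theorem ([Bn]),
such a closed manifold is homeomorphic to a sphere, contrary to assumption.

So we may suppose that $B$ has positive dimension and no boundary. Fix
$p\in A$. For a segment from $B$ to $p$ and a short geodesic in $B$ with the
same starting point, $\theta=\frac{\pi}{2}$ and (\ref{top}) is an equality.
The resulting totally geodesic triangles show that the compact set of initial
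vectors of segments from $B$ to $p$ is invariant under parallel transport in
$NB$. It therefore contains a closed manifold $Q$ that fibers over $B$: take
an orbit of the closure of the holonomy group of $NB$, and transport it over
$B$.

The projection $Q\to B$ is not null homotopic. Otherwise homotopy lifting
would deform the identity of $Q$ into one fiber, killing the mod $2$
fundamental class. By $(*)$, applied with a tubular neighborhood of $B$, the
projection is not null homotopic in $M\setminus A$ either. Let
$\hat Q\subset T_pM$ be the set of unit directions at $p$ of the segments in
$Q$. Sliding along these segments, we find that the map
$\hat Q\to M\setminus A$, $w\mapsto\exp_p(\eps w)$, is not null homotopic for
small $\eps>0$.

Let $C\subset T_pM$ be the convex cone of vectors that have nonpositive inner
product with the tangent cone of $A$, and let $SC$ be its set of unit
vectors. By the first variation formula, $\hat Q\subset SC$. By (i),
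$\exp_p(\eps w)\notin A$ for all $w\in SC$. So $\hat Q$ cannot be contracted
in $SC$. If $p$ were a boundary point of $A$, then $C$ would not be a linear
subspace, and $SC$ would be contractible. Hence $\partial A=\emptyset$ and
$SC$ is the unit normal sphere at $p$. A punctured sphere is contractible, so
$\hat Q=SC$. This proves (ii) for both sets and (iii) for $A$.

It follows that every point of $M$ lies on a segment from $A$ to $B$. Apply
this to $\exp(\eps v)$ for a unit vector $v\in NB$. This point has a unique
shortest path to $B$, so the segment is $t\mapsto\exp(tv)$ reversed. This
gives (iii) for $B$.

\medskip\noindent{\em Proof of (iv):}
By (iii), the nearest point map retracts $M\setminus B$ onto $A$. So $A$ is
simply connected if $B$ has codimension $\geq3$. Suppose instead that $B$ has
codimension $\leq2$ and $\dim A>0$. The submersion $S_q\to A$ of Lemma
\ref{parallel} forces $\dim A=1$ and $\dim B=n-2$. If $n\geq4$, then $A$ has
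codimension $\geq3$, so $B$ is simply connected. The Riemannian submersion
$S_p\to B$ is then an isometry, and $\diam B=\pi$, contradicting (i). If
$n=3$, then $M$ is a simply connected union of two solid tori along their
boundaries, hence $S^3$. If $n=2$, then $M$ is $S^2$. Both are excluded by
assumption. \hfill$\square$

\begin{thebibliography}{SSW}
\bibitem[Ber]{Ber} M. Berger, {\em Les vari\'et\'es riemanniennes
$\frac14$-pinc\'ees}, Ann. Scuola Norm. Sup. Pisa {\bf 14} (1960), 161--170.
\bibitem[Bn]{Bn} M. Brown, {\em A proof of the generalized Schoenflies
theorem}, Bull. Amer. Math. Soc. {\bf 66} (1960), 74--76.
\bibitem[CT]{CT} J. Cao and H. Tang, {\em An intrinsic proof of Gromoll-Grove
diameter rigidity theorem}, arXiv:math/0603568.
\bibitem[CE]{CE} J. Cheeger and D. Ebin, {\em Comparison Theorems in
Riemannian Geometry}, North-Holland, 1975.
\bibitem[CG]{CG} J. Cheeger and D. Gromoll, {\em On the structure of complete
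manifolds of nonnegative curvature}, Ann. of Math. {\bf 96} (1972), 413--443.
\bibitem[GG1]{GG1} D. Gromoll and K. Grove, {\em A generalization of Berger's
rigidity theorem for positively curved manifolds}, Ann. Sci. \'Ecole Norm.
Sup. (4) {\bf 20} (1987), 227--239.
\bibitem[GG2]{GG2} D. Gromoll and K. Grove, {\em The low-dimensional metric
foliations of Euclidean spheres}, J. Differential Geom. {\bf 28} (1988),
143--156.
\bibitem[GS]{GS} K. Grove and K. Shiohama, {\em A generalized sphere theorem},
Ann. of Math. {\bf 106} (1977), 201--211.
\bibitem[K]{K} W. Klingenberg, {\em \"Uber Riemannsche Mannigfaltigkeiten mit
positiver Kr\"ummung}, Comment. Math. Helv. {\bf 35} (1961), 47--54.
\bibitem[O]{O} B. O'Neill, {\em Submersions and geodesics}, Duke Math. J.
{\bf 34} (1967), 363--373.
\bibitem[OA]{OA} OpenAI, {\em The metric Blaschke theorem}, preprint,
September 2026, github.com/openai/math.
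\bibitem[Rj1]{Rj1} A. Ranjan, {\em Riemannian submersions of spheres with
totally geodesic fibres}, Osaka J. Math. {\bf 22} (1985), 243--260.
\bibitem[Rj2]{Rj2} A. Ranjan, {\em Substantial Riemannian submersions of
$S^{15}$ with 7-dimensional fibres}, arXiv:dg-ga/9510009.
\bibitem[Rj3]{Rj3} A. Ranjan, {\em Almost diameter rigidity for the Cayley
plane}, arXiv:dg-ga/9707003.
\bibitem[SSW]{SSW} X. Su, H. Sun and Y. Wang, {\em On Blaschke's conjecture},
Pacific J. Math. {\bf 282} (2016), no. 2.
\bibitem[Wh]{Wh} F. Wilhelm, {\em The radius rigidity theorem for manifolds of
positive curvature}, arXiv:dg-ga/9505007.
\bibitem[Wk]{Wk} B. Wilking, {\em Index parity of closed geodesics and
rigidity of Hopf fibrations}, Invent. Math. {\bf 144} (2001), 281--295.
\end{thebibliography}
\end{document}
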